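\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Haagerup Property, Percolation and Rounded Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Haagerup property, Kazhdan's property (T), invariant percolation, two-point function, Gaussian field.}

\begin{abstract}
Mukherjee and Recke proved that a finitely generated group has the Haagerup property exactly when its Cayley graph carries invariant bond percolations with marginals arbitrarily close to one and two-point function vanishing at infinity. They obtained a parallel characterization of Kazhdan's property (T). Their percolations come from Poisson processes on spaces with measured walls. We prove both theorems directly from the definitions by a simpler construction: attach a Gaussian field to an isometric action on a Hilbert space, add one uniform random variable, round down, and keep the edges whose endpoints receive the same integer.
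\end{abstract}

\maketitle

\section{\bf Introduction and Main Results}

Throughout, $\Gamma$ is an infinite group with identity $o$ and a finite symmetric generating set $S\not\ni o$. Its Cayley graph $\G=(\Gamma,E)$ has the edges $[g,gs]$, $s\in S$. We write $d$ for the graph distance and $|g|=d(o,g)$. An \emph{invariant percolation} is the law $\P$ of a random set $\omega\subset E$ such that $\gamma\omega$ has the same law as $\omega$ for each $\gamma\in\Gamma$. The components of $(\Gamma,\omega)$ are called \emph{clusters}, and the \emph{two-point function} $\tau(g,h)$ is the probability that one cluster contains both $g$ and $h$.

Benjamini, Lyons, Peres and Schramm \cite{BLPS99} showed that $\Gamma$ is amenable exactly when, for each $\alpha<1$, some invariant percolation with only finite clusters satisfies
\begin{equation}\label{eq-large}
\E[\deg_\omega(o)]>\alpha\deg(o).
\end{equation}
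Lyons \cite[Section 10]{L00} asked for similar descriptions of other classes of groups. Mukherjee and Recke \cite{MR23} found them for the Haagerup property and for property (T). The purpose of this note is to give short proofs of their two theorems.

\subsection{The Two Characterizations.}

By an \emph{action} we always mean an action of $\Gamma$ by affine isometries on a real Hilbert space; complex Hilbert spaces are regarded as real ones where needed. The \emph{orbit distance} of an action is
\[
D(g,h):=\|g\cdot0-h\cdot0\|,\qquad\text{so that}\qquad D(\gamma g,\gamma h)=D(g,h).
\]
The group has the \emph{Haagerup property} if some action is metrically proper, that is, if $D(o,g)\to\infty$ as $|g|\to\infty$.

\begin{theorem}[{\bf Haagerup Property}, {\cite[Theorem 1.1]{MR23}}]\label{thm-H}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has the Haagerup property;
\item[(ii)] for each $\alpha<1$, some invariant percolation satisfies \eqref{eq-large} and $\lim_{|g|\to\infty}\tau(o,g)=0$.
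\end{enumerate}
\end{theorem}

Since $\tau(g,h)=\tau(o,g^{-1}h)$, the decay in (ii) is uniform over pairs with $d(g,h)\to\infty$.

For $\eps>0$ and a finite set $K\subset\Gamma$, call $(\eps,K)$ a \emph{Kazhdan pair} if every unitary representation $\pi$ of $\Gamma$ without non-zero invariant vectors satisfies
\begin{equation}\label{eq-pair}
\max_{k\in K}\|\pi(k)w-w\|\ge\eps\|w\|\qquad\text{for all vectors }w.
\end{equation}
The group has \emph{property (T)} if it has a Kazhdan pair.

\begin{theorem}[{\bf Kazhdan's Property (T)}, {\cite[Theorems 1.2 and 4.1]{MR23}}]\label{thm-T}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ has property (T);
\item[(ii)] for some $\alpha<1$, each invariant percolation satisfying \eqref{eq-large} has $\inf_{g,h}\tau(g,h)>0$.
\end{enumerate}
If $(\eps,K)$ is a Kazhdan pair and $d_K:=\max_{k\in K}|k|$, then {\rm(ii)} holds with $\alpha=1-\eps^2/(4d_K\deg(o))$.
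\end{theorem}

\subsection{Idea of the Proofs.}

In both theorems, the difficulty is to turn an action into an invariant percolation. In \cite[Section 3.3]{MR23} this takes three steps. Results of Robertson and Steger \cite{RS98} represent $D$ by an invariant $\sigma$-finite measure on the non-trivial subsets of $\Gamma$. Following Cherix, Martin and Valette \cite{CMV04}, this measure defines a space with measured walls. Finally, a Poisson process on that space selects the walls along which edges are deleted.

We imitate instead the simplest way to cut up $\Z$. Take $t>0$ small and $U$ uniform on $[0,1)$, give $x\in\Z$ the label $\lfloor tx+U\rfloor$, and delete the edges along which the label changes. The result is invariant because the function $x\mapsto x$ has translation invariant \emph{increments}. For a general action, we replace this function by a Gaussian field $(X_g)_{g\in\Gamma}$ with $\operatorname{Var}(X_g-X_h)=D(g,h)^2$, whose increments are invariant in law, and use the labels
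\[
\lfloor tX_g+U\rfloor .
\]
Two labels differ with probability at most $tD(g,h)$, and they agree with probability at most $1/(tD(g,h))$. The first bound gives large marginals and the second gives decay. This replaces all three steps above. The proofs of Theorems \ref{thm-H} and \ref{thm-T} use only basic facts about Hilbert spaces and Gaussian variables.

\subsection{Background and Related Work.}

Rounding a randomly shifted Gaussian projection is not a new idea. On $\R^n$ it is the hash function that Datar, Immorlica, Indyk and Mirrokni \cite{DIIM04} introduced for nearest neighbor search, and formula \eqref{eq-agree} below is their collision probability. The contribution of this note is the observation that, along the orbit of an action, this device gives the percolations required in \cite{MR23}. The strategy of deleting edges that cross random cuts, and of bounding $\tau$ by the probability that no cut separates two vertices, is taken from \cite{MR23}.

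Gaussian fields have long been used to characterize property (T) and the Haagerup property through measure preserving actions, see \cite{CW80,GW97} and \cite[Chapter 2]{CCJJV01}. The change of variables in our proof of invariance is the reduction modulo one of the Gaussian skew product studied by Arano, Isono and Marrakchi \cite{AIM21}. Delabie and Zumbrunnen \cite{DZ21} applied that skew product to the Haagerup property. Among later papers on percolation, \cite{MR24} extends the Poisson construction to general graphs, and \cite{GR25} proves a continuum version of the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm-T}.

The remaining ingredients are classical, and we include their short proofs. Lemma \ref{lem-rep} combines an observation of Aizenman and Newman \cite{AN84} with the GNS construction. Lemma \ref{lem-sum} is the summation argument of Guichardet \cite{G72} and of Akemann and Walter \cite{AW81}. The implication (i)$\Rightarrow$(ii) of Theorem \ref{thm-T} is due to Lyons and Schramm \cite{LS99}, and its quantitative form goes back to Ioana, Kechris and Tsankov \cite{IKT09}.

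\subsection{Organization of the Article.}

Section \ref{sec-prelim} contains the two classical lemmas. In Section~\ref{sec-H} we give the construction, prove Theorem \ref{thm-H}, and recover the exponential bound that the original proof provides. Section \ref{sec-T} treats property (T) and its relative version.

\section{\bf Preliminaries}\label{sec-prelim}

\subsection{Invariant Percolations and Representations.}

For an invariant percolation, put $q=q(\P):=\max_{e\in E}\P[e\notin\omega]$. Every edge is a translate of an edge at $o$, so
\begin{equation}\label{eq-q}
q\le\deg(o)-\E[\deg_\omega(o)]\le q\deg(o).
\end{equation}
Thus requiring \eqref{eq-large} with $\alpha$ arbitrarily close to $1$ is the same as requiring $q$ to be arbitrarily small.

\begin{lemma}\label{lem-rep}
For each invariant percolation there are a unitary representation $\pi$ of $\Gamma$ and a unit vector $v$ with $\langle\pi(g)v,\pi(h)v\rangle=\tau(g,h)$. Moreover,
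\begin{equation}\label{eq-rep}
\|\pi(g)v-v\|^2=2\bigl(1-\tau(o,g)\bigr)\le2q|g|.
\end{equation}
\end{lemma}

\begin{proof}
For finitely supported $a,b\colon\Gamma\to\C$, set $\langle a,b\rangle:=\sum_{g,h}a(g)\overline{b(h)}\,\tau(g,h)$. This form is invariant under left translation, and
\[
\langle a,a\rangle=\E\sum_{\text{clusters }C}\Bigl|\sum_{g\in C}a(g)\Bigr|^2\ge0 .
\]
Divide by the null vectors and complete. Let $\pi$ be left translation and $v=\delta_o$. The inequality in \eqref{eq-rep} is the union bound over the edges of a shortest path from $o$ to $g$.
\end{proof}

\subsection{Representations and Actions.}

\begin{lemma}\label{lem-sum}
For $n\ge1$, let $\pi_n$ be a unitary representation and let $v_n$ be a vector such that $\|\pi_n(s)v_n-v_n\|\le2^{-n}$ for all $s\in S$. Then there is an action with
\[
D(o,g)\ge n\,\|\pi_n(g)v_n-v_n\|\qquad\text{for all }g\in\Gamma,\ n\ge1.
\]
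\end{lemma}

\begin{proof}
The triangle inequality gives $\|\pi_n(g)v_n-v_n\|\le2^{-n}|g|$. Hence $b(g):=\bigoplus_n n(\pi_n(g)v_n-v_n)$ lies in the space of $\pi:=\bigoplus_n\pi_n$. Since $b(gh)=\pi(g)b(h)+b(g)$, the formula $g\cdot x:=\pi(g)x+b(g)$ defines an action, and $D(o,g)=\|b(g)\|$.
\end{proof}

\section{\bf Haagerup Property and Quantitative Estimates}\label{sec-H}

\subsection{Percolation from a Rounded Gaussian Field.}

The following lemma is the main step. We read $1/0$ as $\infty$.

\begin{lemma}[{\bf Rounding Lemma}]\label{lem-round}
For each action and each $t>0$ there is an invariant percolation with
\[
q\le t\max_{s\in S}D(o,s)\qquad\text{and}\qquad\tau(g,h)\le\frac1{tD(g,h)}\quad\text{for all }g,h\in\Gamma.
\]
\end{lemma}

\begin{proof}
\emph{Construction.} Let $(e_i)$ be an orthonormal basis of the closed span of the countable set $\Gamma\cdot0$. Let $N_i$ be standard normal and $U$ uniform on $[0,1)$, all independent. The $L^2$-convergent sums
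\[
X_g:=\sum_i\langle g\cdot0,e_i\rangle N_i
\]
form a centered Gaussian field with $X_o=0$ and $\operatorname{Var}(X_g-X_h)=D(g,h)^2$. By polarization, these two properties determine its covariance and hence its law. Call $\lfloor tX_g+U\rfloor$ the \emph{label} of $g$, and let $\omega(X,U)$ be the set of edges whose endpoints have the same label.

\smallskip
\emph{Invariance.} Fix $\gamma\in\Gamma$. Put $X'_g:=X_{\gamma g}-X_\gamma$, and write $tX_\gamma+U=k+U'$ with $k\in\Z$ and $U'\in[0,1)$. Since $D(\gamma g,\gamma h)=D(g,h)$, the field $X'$ has the two properties above, so it has the law of $X$. Conditionally on $X$, the variable $U'$ is uniform. Hence $(X',U')$ has the law of $(X,U)$. Finally,
\[
\lfloor tX_{\gamma g}+U\rfloor=\lfloor tX'_g+U'\rfloor+k\qquad\text{for all }g\in\Gamma,
\]
so $\gamma^{-1}\omega(X,U)=\omega(X',U')$, which has the law of $\omega(X,U)$.

\smallskip
\emph{Estimates.} For $x,y\in\R$, the integers $\lfloor x+U\rfloor$ and $\lfloor y+U\rfloor$ coincide with probability $(1-|x-y|)_+$. So, with $r:=tD(g,h)$ and $N$ standard normal,
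\begin{equation}\label{eq-agree}
\P[g\text{ and }h\text{ have the same label}]=\E(1-r|N|)_+ .
\end{equation}
This is at least $1-r$ because $\E|N|\le1$, which gives the bound on $q$. It is at most $\int_\R(1-r|x|)_+\,dx=1/r$ because the density of $N$ is at most $1$. Labels are constant on clusters, so this gives the bound on $\tau$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-H}}]
(i)$\Rightarrow$(ii). Apply Lemma \ref{lem-round} to a metrically proper action. For every $t>0$ we get $\tau(o,g)\to0$ as $|g|\to\infty$. For small $t$ we also get $q<1-\alpha$, which implies \eqref{eq-large} by \eqref{eq-q}.

(ii)$\Rightarrow$(i). By \eqref{eq-q}, there are invariant percolations $\P_n$ with $2q(\P_n)\le4^{-n}$ whose two-point functions vanish at infinity. Let $(\pi_n,v_n)$ be given by Lemma \ref{lem-rep}. By \eqref{eq-rep}, the norm $\|\pi_n(g)v_n-v_n\|$ is at most $2^{-n}$ for $g\in S$ and tends to $\sqrt2$ as $|g|\to\infty$. The action from Lemma \ref{lem-sum} therefore has $\liminf_{|g|\to\infty}D(o,g)\ge n$ for every $n$, so it is metrically proper.
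\end{proof}

\subsection{Quantitative Estimates.}

Nothing else in this note depends on this subsection. The original proof gives a two-point function that decays exponentially in $D$ \cite[Lemma 3.6]{MR23}. That lemma is phrased for conditionally negative definite functions, which are exactly the functions $D(o,\cdot)^2$, see \cite[Section 2.10]{BHV08}. Superposing independent roundings recovers it.

\begin{prop}[{\bf Exponential Decay in the Orbit Distance}]\label{prop-exp}
For each action and each $t>0$ there is an invariant percolation that contains each edge $[g,h]$ with probability $\e^{-tD(g,h)}$ and satisfies $\tau(g,h)\le\e^{-tD(g,h)}$ for all $g,h\in\Gamma$.
\end{prop}

\begin{proof}
Let $c:=\E|N|$. Take $n$ independent labelings as in Lemma \ref{lem-round}, with $t/(cn)$ in place of $t$. Write $gR_nh$ if the labels of $g$ and $h$ agree in all of them. The invariance argument above shows that the equivalence relation $R_n$ has a $\Gamma$-invariant law. By dominated convergence, \eqref{eq-agree} equals $1-cr+o(r)$ as $r\to0$. Hence $\P[gR_nh]\to\e^{-tD(g,h)}$.

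The equivalence relations form a closed subset of the compact space $\{0,1\}^{\Gamma\times\Gamma}$. So a subsequence of $(R_n)$ converges in law to an invariant random equivalence relation $R$, and $\P[gRh]=\e^{-tD(g,h)}$. Keep the edges $[g,h]$ with $gRh$. Each cluster then lies in one class of $R$.
\end{proof}

The wall construction also gives estimates for wall distances that are not of the form $D$, which are used for the examples in \cite[Section 5]{MR23}. We do not reprove those.

\section{\bf Kazhdan's Property (T)}\label{sec-T}

\subsection{Property (T) and Long-Range Order.}

\begin{proof}[{\bf Proof of Theorem \ref{thm-T}}]
(ii)$\Rightarrow$(i). Suppose that $\Gamma$ does not have property (T). Then no $(2^{-n},S)$ is a Kazhdan pair. So there are representations $\pi_n$ without non-zero invariant vectors, and unit vectors $v_n$, that satisfy the hypothesis of Lemma \ref{lem-sum}. The unique vector of least norm in the closed convex hull of $\pi_n(\Gamma)v_n$ is invariant, hence zero. Therefore $\sup_g\|\pi_n(g)v_n-v_n\|\ge\|0-v_n\|=1$, and Lemma \ref{lem-sum} gives an action with unbounded $D$. Lemma \ref{lem-round} now yields invariant percolations with arbitrarily small $q$ and $\inf_{g,h}\tau(g,h)=0$. Thus (ii) fails.

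(i)$\Rightarrow$(ii). Let $(\eps,K)$ be a Kazhdan pair, and let $\P$ satisfy \eqref{eq-large} with $\alpha=1-\eps^2/(4d_K\deg(o))$. Then $q<\eps^2/(4d_K)$ by \eqref{eq-q}. Take $(\pi,v)$ from Lemma \ref{lem-rep} and write $v=u+w$, where $u$ is invariant and $w$ is orthogonal to all invariant vectors. Applying \eqref{eq-pair} on this orthogonal complement, and then \eqref{eq-rep}, we get
\[
\eps^2\|w\|^2\le\max_{k\in K}\|\pi(k)w-w\|^2=\max_{k\in K}\|\pi(k)v-v\|^2\le2qd_K<\eps^2/2 .
\]
Consequently, for all $g,h\in\Gamma$,
\[
\tau(g,h)=\|u\|^2+\langle\pi(g)w,\pi(h)w\rangle\ge1-2\|w\|^2>0 .\qedhere
\]
\end{proof}

\subsection{Relative Property (T).}

Let $\Lambda$ be a subgroup of $\Gamma$. Here we use one outside result, the relative Delorme--Guichardet theorem (see \cite{J05} and \cite[Theorem 1.1]{C06}): the pair $(\Gamma,\Lambda)$ has relative property (T) if and only if $\sup_{h\in\Lambda}D(o,h)<\infty$ for every action of $\Gamma$.

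\begin{cor}[{\cite[Theorem 4.3]{MR23}}]
The pair $(\Gamma,\Lambda)$ has relative property (T) exactly when, for some $\alpha<1$, each invariant percolation satisfying \eqref{eq-large} has $\inf_{g\in\Gamma,\,h\in\Lambda}\tau(g,gh)>0$.
\end{cor}

\begin{proof}
Note that $\tau(g,gh)=\tau(o,h)$. If $D(o,\cdot)$ is unbounded on $\Lambda$ for some action, then Lemma~\ref{lem-round} shows that no such $\alpha$ exists. Conversely, if no such $\alpha$ exists, choose invariant percolations $\P_n$ with $2q(\P_n)\le4^{-n}$ and $\inf_{h\in\Lambda}\tau_n(o,h)=0$. Lemmas \ref{lem-rep} and \ref{lem-sum} give an action with $\sup_{h\in\Lambda}D(o,h)\ge n$ for every $n$.
\end{proof}

\end{document}
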